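\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\dimf}{\dim_{\mathrm F}}

\title[$(d,k)$-sets with few orientations]{On the Lebesgue measure of $(d,k)$-sets with few orientations and the Fourier dimension of unions of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth family of $k$-planes in $\R^d$ with at most $d-k$ parameters can always be translated into a null set. We prove that, for all $2\le k<d$, one further parameter typically makes this impossible. The criterion is an explicit generic condition on a single tangent space of the family, and it is also necessary for flat families of $2$-planes. For example, a subset of $\R^{2n}$, $n\ge2$, containing a unit cube parallel to every Lagrangian subspace has positive measure. We also answer a question of Fraser, Harris and Kroon by constructing a compact set in $\R^d$ of Fourier dimension $d-1$ which contains a sphere of every radius in $(0,1]$.
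\end{abstract}

\maketitle

\section{$(d,k)$-sets, restricted orientations, and Lebesgue measure}

Let $G(d,k)$ be the Grassmannian of $k$-dimensional subspaces of $\R^d$ and let $\Gamma\subseteq G(d,k)$. Following Fraser, Harris and Kroon \cite{FHK}, we call $E\subseteq\R^d$ a \emph{$(d,k,\Gamma)$-set} if, for each $V\in\Gamma$, it contains a translate of a unit cube in $V$. When $\Gamma=G(d,k)$ we speak of a \emph{$(d,k)$-set}. Besicovitch found null $(d,1)$-sets, and a long-standing conjecture asserts that there are no null $(d,k)$-sets for $k\ge2$. This was proved by Marstrand \cite{Mar} for $(d,k)=(3,2)$, by Falconer \cite{Fal} for $k>d/2$, by Bourgain \cite{Bou} for $2^{k-1}+k\ge d$, and by R.~Oberlin \cite{RO} for $(1+\sqrt2)^{k-1}+k>d$. The lifting argument of Bourgain and Oberlin reduces the general case to the Kakeya maximal conjecture. That in turn follows from the local smoothing conjecture, a proof of which in all dimensions was recently announced by OpenAI \cite{OAI}, see also \cite{Wang}.

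Our concern is how many orientations are needed to force positive measure. The condition $\dimh\Gamma>k(d-k-1)+d/2$ was shown to suffice in \cite{FHK}. Li \cite{Li} has lowered this to
\begin{equation}\label{li}
\dimh\Gamma>k(d-k-1)+1,
\end{equation}
unconditionally when $k>d/2$ and as a consequence of Kakeya estimates otherwise. The hyperplane case is due to D.~Oberlin \cite{DO}. No weaker assumption on $\dimh\Gamma$ alone will do, because of the product of a planar Besicovitch set with $\R^{d-2}$. At the other extreme, Sawyer \cite{Saw} and Wisewell \cite{Wis} showed that every smooth family with at most $d-k$ parameters can be translated into a null set. Between $d-k$ and \eqref{li} the answer must depend on the geometry of $\Gamma$. We show that for typical smooth families the transition occurs at the lower end: $d-k+1$ parameters are enough.

Kakeya estimates do not seem to give this. They lose logarithms, and the lifting argument recovers the loss by freezing one direction in the plane while another moves freely. A generic family with $d-k+1$ parameters has no room for that when $d-k\geq 2$. Instead we move all the planes to the origin without any loss, at the price of replacing the set by a quaternionic plurisubharmonic function. We then show that such a function cannot be very negative on the resulting cone.

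The use of the quaternionic Hessian and its determinant in this area is due to OpenAI \cite{OAI,Wang}. The underlying function theory is Alesker's \cite{Ale}, and we use it in the form given by Wan and Wang \cite{WW}. Making an auxiliary function small on $E$ and then examining it at infinity is the scheme of Dvir \cite{Dvir} and Arsovski \cite{Ars}. No result from \cite{OAI}, and no Kakeya estimate, is assumed below.

We also return to Fourier dimension, the main subject of \cite{FHK}. For compact $E\subseteq\R^d$, $\dimf E$ is the supremum of those $s\le d$ for which $E$ supports a probability measure with $|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}$. Two questions close \cite{FHK}. The second asks whether Kakeya sets have Fourier dimension $d$, and Fraser \cite{Fra} answered it negatively for $d\ge3$. The first asks the same of sets containing a sphere of every radius in $(0,1)$, which have Hausdorff dimension $d$ by work of Kolasa and Wolff \cite{KW,Wol}. We settle this question.

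The notation $A\lesssim B$ means $A\le CB$ for a constant $C$. Constants may depend on dimensions and on the fixed family of orientations and its measure. Other dependencies are indicated.

\section{Results and applications}

Let $\T$ be a linear space of linear maps $V\to W$ between real vector spaces. Call $t\in V\otimes\C$ \emph{focal} if the vectors $Bt$, $B\in\T$, fail to span $W\otimes\C$. The focal vectors form an algebraic cone, and we say that $\T$ is \emph{non-focusing} if this cone has complex codimension at least $2$. Since real planes are Zariski dense among complex ones, it is equivalent to ask for a real $2$-plane $\Pi\subseteq V$ such that $\Pi\otimes\C$ contains no non-zero focal vector. This is an open condition. It forces $\dim\T>\dim W$, since otherwise the focal cone is everything or is the zero set of one determinant.

A $C^2$ submanifold $M\subseteq G(d,k)$ is \emph{non-focusing at $V$} if its tangent space $T_VM\subseteq\operatorname{Hom}(V,\R^d/V)$ is non-focusing. For $f$ on $\R^d$ and $V\in G(d,k)$, put
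\[
\K f(V)=\sup_{x\in\R^d}\int_{x+V}|f|\dd\mathcal H^k .
\]

\begin{theorem}\label{main}
Let $2\le k<d$ and let $M\subseteq G(d,k)$ be an $m$-dimensional $C^2$ submanifold which is non-focusing at every point. Let $\gamma$ be a Borel measure with compact support in $M$ such that $\gamma(B(V,r))\lesssim r^\alpha$ for all $V$ and $r$, where $\alpha>m-\frac1{d-k}$. Then
\[
\int\K f\dd\gamma\lesssim\|f\|_{L^{d-k+2}(\R^d)}
\]
for all continuous $f$ supported in the unit ball.
\end{theorem}

The proof occupies Section \ref{sec:main}. The geometric consequence is as follows.

\begin{corollary}\label{positive}
Let $M$ be as in Theorem \ref{main} and let $E\subseteq\R^d$ be null. Then, for all $V\in M$ outside a set of Hausdorff dimension at most $m-\frac1{d-k}$, every translate of $V$ meets $E$ in a set of zero $\mathcal H^k$ measure. In particular, if $\Gamma\subseteq M$ and $\dimh\Gamma>m-\frac1{d-k}$, then no $(d,k,\Gamma)$-set is null.
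\end{corollary}

By openness, one non-focusing point of a submanifold $M$ already rules out null $(d,k,M)$-sets. The next result shows that the hypothesis is generic, and describes two senses in which it is sharp. Call $M$ \emph{flat} if it consists of the graphs of an affine space of $(d-k)\times k$ matrices.

\begin{proposition}\label{sharp}
Let $2\le k<d$.
\begin{enumerate}
\item For $d-k<m\le k(d-k)$, the non-focusing spaces form an open set of full measure among the $m$-dimensional subspaces of $\operatorname{Hom}(\R^k,\R^{d-k})$.
\item \textup{(Sawyer, Wisewell)} If $\dim M\le d-k$, then there is a null $(d,k,M)$-set.
\item If $M\subseteq G(d,2)$ is flat, then a null $(d,2,M)$-set exists if and only if $M$ fails to be non-focusing.
\end{enumerate}
\end{proposition}

Corollary \ref{positive} and Proposition \ref{sharp} are proved in Section \ref{sec:sharp}. Together they determine the number of parameters required.

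\begin{corollary}
Let $2\le k<d$. The least dimension of a $C^2$ submanifold $M\subseteq G(d,k)$ admitting no null $(d,k,M)$-set is $d-k+1$. Every submanifold of this dimension with a generic tangent space at some point has this property.
\end{corollary}

An explicit example with $k=2$ and $n=d-2$ is the family of graphs of the maps
\begin{equation}\label{hankel}
(t_1,t_2)\mapsto(s_0t_1+s_1t_2,\ s_1t_1+s_2t_2,\ \dots,\ s_{n-1}t_1+s_nt_2),\qquad s\in\R^{n+1}.
\end{equation}
Indeed, $\xi\in\C^n$ annihilates all of these vectors exactly when the polynomial $(t_1+t_2X)\sum_l\xi_lX^{l-1}$ is zero, so no non-zero $t$ is focal.

For a second example, the tangent spaces of the Lagrangian Grassmannian of $\R^{2n}$ are the spaces of symmetric $n\times n$ matrices. These also have no non-zero focal vector.

\begin{corollary}
Let $n\ge2$. A subset of $\R^{2n}$ which contains a translate of a unit cube in every Lagrangian subspace is not null.
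\end{corollary}

This family has dimension $n(n+1)/2$, so it never satisfies \eqref{li}. In $\R^4$, the symmetric and the upper triangular $2\times2$ matrices both give flat three-parameter families of planes. The first forces positive measure and the second does not.

Finally we turn to spheres. One sphere already has Fourier dimension $d-1$, and it turns out that having every radius forces nothing more.

\begin{theorem}\label{spheres}
For every $d\ge2$ there is a compact set $E\subseteq\R^d$ which contains a sphere of every radius $r\in(0,1]$ and satisfies $\dimf E=d-1$.
\end{theorem}

The proof is in Section \ref{sec:spheres} and is independent of the rest of the paper.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Plurisubharmonic functions}

Let $X_N=\R^N\times\C^N$, with points $z=(x,y)$. A real matrix acts on such a point by acting on both $x$ and $y$. One may view $X_N$ as $\mathbb H^N/\R^N$. The formalism below is that of \cite{Ale,WW} for functions independent of the real directions, and we include what we need.

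Let $e_1,f_1,\dots,e_N,f_N$ be the standard basis of $\C^{2N}$. Let $J$ be the conjugate-linear map with $Je_l=f_l$ and $Jf_l=-e_l$, and write $[\eta]=\eta\wedge J\eta$ for $\eta\in\C^{2N}$. A \emph{real form} is a sum $\sum\lambda_i[\eta_i]$ with $\lambda_i\in\R$. Multiplying its skew matrix by a fixed invertible matrix gives the Hermitian matrix
\[
\sum\lambda_i\big(\eta_i\eta_i^*+(J\eta_i)(J\eta_i)^*\big),
\]
which commutes with $J$. We order real forms by these Hermitian matrices. The form $\omega_0=\sum[e_l]$ corresponds to the identity. By the spectral theorem, every real form equals $\sum_{i=1}^N\lambda_i[\eta_i]$ with $\eta_1,J\eta_1,\dots,\eta_N,J\eta_N$ orthonormal.

Identify forms of top degree with numbers by setting $[e_1]\wedge\dots\wedge[e_N]=1$. Then $[\eta_1]\wedge\dots\wedge[\eta_N]$ is the determinant of a matrix commuting with $J$. It is non-negative, because the non-real eigenvalues come in conjugate pairs and the real ones have even multiplicity. It is positive exactly when the vectors $\eta_i,J\eta_i$ are independent. Hence a product of $N$ non-negative forms is non-negative and is monotone in each factor.

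Define operators on $\bigwedge\C^{2N}$-valued functions by
\[
\sd_0=\sum_l\big(e_l\partial_{x_l}+2f_l\partial_{y_l}\big)\wedge\,,\qquad
\sd_1=\sum_l\big(f_l\partial_{x_l}-2e_l\partial_{\bar y_l}\big)\wedge\,,\qquad D=\sd_0\sd_1 .
\]
For real $u$ we have $\sd_1u=J\sd_0u$, $|\sd_0u|=|\nabla u|$ and
\begin{equation}\label{chain}
D(\chi\circ u)=\chi'(u)Du+\chi''(u)[\sd_0u].
\end{equation}
Diagonalising the Hessian $\nabla^2u$ shows that $Du$ is a real form, that $\nabla^2u\ge0$ implies $Du\ge0$, and that $Du\wedge\omega_0^{N-1}=(N-1)!\,\Delta u$. Since $D(|z|^2/2)=3\omega_0$, the function $\rho=(R^2+|z|^2)^{1/2}$ satisfies
\begin{equation}\label{radial}
D(-\rho^{-s})=s\rho^{-s-2}\big(3\omega_0-(s+2)[\sd_0\rho]\big),\qquad|\sd_0\rho|=|z|/\rho .
\end{equation}
The operators $\sd_0,\sd_1$ anticommute and square to zero, so both annihilate $T=Du_1\wedge\dots\wedge Du_{N-1}$. Integrating by parts twice gives
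\begin{equation}\label{parts}
\int u\,Dv\wedge T=\int v\,Du\wedge T
\end{equation}
whenever $u$ or $v$ has compact support. By approximation, $C^2$ regularity of the functions suffices.

The Hermitian form associated with $Du$ takes the values
\[
L_Wu=(Z_1\bar Z_1+Z_2\bar Z_2)u,\qquad Z_1=\zeta'\cdot\partial_x+2\zeta\cdot\partial_y,\quad Z_2=\zeta\cdot\partial_x-2\zeta'\cdot\partial_{\bar y},
\]
as $W=(\zeta',\zeta)$ ranges over $\C^N\times\C^N$. Thus $L_W=Y_1^2+\dots+Y_4^2$, where the constant vector fields $Y_i$ are the real and imaginary parts of $Z_1,Z_2$. We call a continuous function $u$ \emph{plurisubharmonic} (psh) if $q\mapsto u(z+\sum q_iY_i)$ is subharmonic on $\R^4$ for all $z$ and $W$. For $C^2$ functions this means $Du\ge0$.

The property is local. It is preserved by sums, maxima and mollification, and by composition with $z\mapsto z_0+Bz$ for any real matrix $B$, not necessarily square. It implies $\Delta u\ge0$. Taking $\zeta'=0$ shows that
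\begin{equation}\label{line}
(p,q)\mapsto u\big(x+\operatorname{Re}(p\zeta),\,y+q\zeta\big)\quad\text{is subharmonic on }\C^2\text{ for each }\zeta\in\C^N .
\end{equation}

\begin{lemma}\label{decay}
If $u\le0$ is psh on $X_N$ and $u\le-1$ on the unit ball, then $u(z)\le-1/(1+|z|)$ for all $z$.
\end{lemma}

\begin{proof}
Let $s>1$. If $u+|z|^{-s}$ were positive somewhere in $|z|>1$, it would attain a maximum there. By \eqref{radial} with $R=0$, there is a $W$ with $L_W|z|^{-s}>0$ near that point. This contradicts the sub-mean value inequality along the corresponding $\R^4$. Now let $s\to1$.
\end{proof}

The next lemma combines the envelope method of Bedford and Taylor \cite{BT} with an inequality of B\l ocki \cite{Blo}.

\begin{lemma}\label{envelope}
Let $h\le0$ be smooth and compactly supported on $X_N$. There is a psh function $U\le h$ such that, for all $R>0$,
\[
\int_{|z|\le10R}|U|^N\lesssim R^{2N}\int_{\{Dh\ge0\}}(Dh)^N .
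\]
\end{lemma}

\begin{proof}
Let $U$ be the supremum of all psh functions below $h$. By \eqref{radial}, $-C(1+|z|^2)^{-1/2}$ is a competitor for large $C$, so $U$ is finite and tends to $0$ at infinity. Translating competitors shows that $U$ is Lipschitz. It inherits the sub-mean value inequalities and is therefore psh.

For a suitable $C_h$ and every $a\in X_N$, the function $\frac12(U(\cdot+a)+U(\cdot-a))-C_h|a|^2$ is a competitor. Hence $\nabla^2U$ is bounded above as a distribution. Since $\Delta U\ge0$, it is bounded. So $\nabla U$ is Lipschitz, and at almost every point $z_0$ the function $U$ has a second order Taylor polynomial $P$, with $DP=DU(z_0)\ge0$.

If $U(z_0)=h(z_0)$, then $DU(z_0)\le Dh(z_0)$. If $U(z_0)<h(z_0)$, then $(DU(z_0))^N=0$. Indeed, otherwise $P+\kappa r^2-2\kappa|z-z_0|^2$ is psh for some $\kappa>0$. For small $r$ it lies below $h$ on $B(z_0,r)$, below $U$ near the boundary of this ball, and above $U$ at $z_0$. Taking its maximum with $U$ inside the ball gives a competitor exceeding $U$, which is absurd. Therefore
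\begin{equation}\label{mass}
\int(DU)^N\le\int_{\{Dh\ge0\}}(Dh)^N .
\end{equation}

Let $\phi=-R(R^2+|z|^2)^{-1/2}$. Then $-1\le\phi\le0$, and by \eqref{radial} we have $D\phi\ge0$ everywhere and $D\phi\gtrsim R^{-2}\omega_0$ on $|z|\le10R$. Let $\chi\ge0$ be smooth and convex, with $\chi'\le1$ and $\chi=0$ near $(-\infty,0]$. Let $\tilde U$ be a mollification of $U$ at scale at most $1$, and put $v=\chi(-\tilde U)$. The support of $v$ lies in a compact set $K$ independent of the mollification. Set
\[
I_j=\int_Kv^j(D\phi)^j\wedge(D\tilde U)^{N-j}.
\]
For $j\ge1$, \eqref{chain} gives $D(v^j)\ge-jv^{j-1}D\tilde U$. Hence, by \eqref{parts},
\[
I_j=\int_K\phi\,D(v^j)\wedge(D\phi)^{j-1}\wedge(D\tilde U)^{N-j}\le jI_{j-1},
\]
and so $I_N\le N!\,I_0$. Remove the mollification by dominated convergence, let $\chi(s)\to\max\{s,0\}$, and apply \eqref{mass}.
\end{proof}

\begin{lemma}\label{riesz}
If $v\ge0$ is continuous and superharmonic on $\C^2$ and $0<\eps<1/2$, then
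\[
\eps^{-2}\int_{|p|\le2,\ |q|\le\eps}v(p,q)\lesssim\log(1/\eps)\,v(0,1).
\]
\end{lemma}

\begin{proof}
By the Riesz representation theorem it is enough to consider constants and the kernels $v=|\cdot-(p_0,q_0)|^{-2}$. If $|(p_0,q_0)|>5$, then $v$ is comparable to $v(0,1)$ on the domain of integration. Otherwise $v(0,1)\ge1/36$, and the integral in $p$ is at most $\pi\log(1+49|q-q_0|^{-2})$. The average of this over $|q|\le\eps$ is $O(\log(1/\eps))$.
\end{proof}

\subsection{Removing the translations}

From now on $n=d-k$ and $N=n+2$, and we write $X_N=X_2\times X_n$. Let $\tau^0=(0,(1,i))\in X_2$. For a real $n\times2$ matrix $A$ and a function $w\ge0$ on $\R^2\times\R^n$, put
\[
w^*(A)=\sup_{b\in\R^n}\int_{\R^2}w(t,At+b)\dd t .
\]

\begin{proposition}\label{transfer}
Let $w\ge0$ be smooth and supported in the unit ball of $\R^N$, and let $\kappa>0$. There is a smooth psh function $u\le0$ on $X_N$ such that $\|u\|_{L^N(B(0,10))}\lesssim\|w\|_N+\kappa$ and
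\[
w^*(A)\le-u(\tau,A\tau)+\kappa\qquad\text{whenever }\|A\|\le1,\ \tau\in X_2,\ |\tau|\le2 .
\]
The implicit constant depends only on $n$.
\end{proposition}

\begin{proof}
Fix a smooth concave non-decreasing function $g$ with $g(s)=s+1$ for $s\le-2$ and $g(s)=0$ for $s\ge0$. For small $\eps>0$ define
\[
\rho=(\eps^2+|y|^2)^{1/2},\qquad\ell(y)=g\big(\log(\rho^2/\eps)\big),\qquad h(x,y)=w(x)\ell(y).
\]
Let $U\le h$ be given by Lemma \ref{envelope}.

\emph{Step 1: the size of $U$.} For a function of $y$ alone, the formula for $L_W$ shows that the eigenvalues of the Hermitian matrix are four times those of the complex Hessian, each repeated twice. Thus $\theta=D\log\rho^2$ satisfies
\[
0\le\theta\le4\rho^{-2}\omega_0,\qquad\theta^N=4^NN!\,\eps^2\rho^{-2N-2}.
\]
The integral of $\theta^N$ over $\C^N$ is finite and independent of $\eps$. The function $\ell$ is supported in $\rho\le\sqrt\eps$, where $|\ell|+|\nabla\ell|\lesssim1/\rho$, and $D\ell\le\theta$ by \eqref{chain}. Hence $Dh\le w\theta+C_w\rho^{-1}\omega_0$. Wherever $Dh\ge0$, monotonicity of products gives
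\[
(Dh)^N\le w^N\theta^N+C_w\rho^{1-2N}\mathbf 1_{\{|x|\le1,\ \rho\le\sqrt\eps\}} .
\]
Lemma \ref{envelope} with $R=1/\eps$ now shows that $U_\eps(z)=\eps^{-1}U(z/\eps)$ satisfies
\begin{equation}\label{size}
\int_{B(0,10)}|U_\eps|^N\lesssim\|w\|_N^N+C_w\sqrt\eps .
\end{equation}

\emph{Step 2: $U$ is negative near each plane.} Fix $A$ with $\|A\|\le1$. The supremum defining $w^*(A)$ is attained at some $b$ with $|b|\le2$, which we regard as the point $(b,0)$ of $X_n$. Let $\tau=(t,\sigma)\in X_2$ with $|\tau-\tau^0|\le1/4$, and let $b'\in X_n$ with $|b'|\le1$. Put $\tau_{p,q}=(t+\operatorname{Re}(p\sigma),q\sigma)$, so that $\tau_{0,1}=\tau$. By \eqref{line} with $\zeta=(\sigma,A\sigma)$, the function
\[
v(p,q)=-U(\tau_{p,q},\ A\tau_{p,q}+b+\eps b')
\]
is superharmonic, and it is non-negative.

For $|q|\le\eps$, the $y$-component of the argument of $U$ is $O(\eps)$, so $\ell\le-\frac12\log(1/\eps)$ there. Writing $t_p=t+\operatorname{Re}(p\sigma)$ and using $U\le h$, we obtain
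\[
v(p,q)\ge\tfrac12\log(1/\eps)\big(w(t_p,At_p+b)-C_w\eps\big)\qquad(|q|\le\eps).
\]
The linear part of $p\mapsto t_p$ is within $1/4$ of an isometry, so the image of the disc $|p|\le2$ contains the unit disc. When we apply Lemma \ref{riesz} the logarithms cancel, leaving
\begin{equation}\label{near}
-U(\tau,\ A\tau+b+\eps b')\gtrsim\lambda,\qquad\text{where }\lambda=\max\{w^*(A)-C_w\eps,\,0\}.
\end{equation}

\emph{Step 3: passing to large scales.} The function
\[
(\tau',b')\mapsto U\big(\tau^0+\tau'/4,\ A(\tau^0+\tau'/4)+b+\eps b'\big)
\]
is psh and non-positive on $X_N$. By \eqref{near} it is at most $-c\lambda$ on the unit ball. Now let $\tau$ be any point with $|\tau|\le2$, and evaluate at $\tau'=4(\tau/\eps-\tau^0)$ and $b'=-b/\eps$. This point has norm $O(1/\eps)$, so Lemma \ref{decay} gives $-U(\tau/\eps,A\tau/\eps)\gtrsim\eps\lambda$. In other words,
\[
w^*(A)\le-CU_\eps(\tau,A\tau)+C_w\eps .
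\]
In view of \eqref{size}, it remains to take $\eps$ small and let $u$ be a sufficiently fine mollification of $CU_\eps$.
\end{proof}

\subsection{A trace inequality}

The non-focusing condition enters through the following lemma. The minimisation in its proof is of the kind used to put Brascamp--Lieb data in isotropic position, compare \cite{Bar}.

\begin{lemma}\label{position}
Let $\T$ be a non-focusing space of real $n\times2$ matrices with $\dim\T=n+1$, and let $S=\T\tau^0\subseteq X_n$. There is a basis $g_1,\dots,g_{2n-1}$ of the space $S^\perp$ of real linear functionals vanishing on $S$ such that $\omega=\sum[\sd_0g_i]$ is positive definite and
\begin{equation}\label{iso}
\Big(2-\frac1n\Big)\Big[\sum c_i\sd_0g_i\Big]\le\omega\qquad\text{for all }c\in\R^{2n-1}\text{ with }|c|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The map $B\mapsto B\tau^0$ is injective, so $\dim S^\perp=2n-1$. For a non-zero subspace $F\subseteq S^\perp$, let $\mathcal W(F)$ be the complex span of $\sd_0F$ and $\sd_1F$. We claim that
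\begin{equation}\label{expand}
\dim_\C\mathcal W(F)>\dim_\R F .
\end{equation}
Suppose not. Then some map $a_0\sd_0+a_1\sd_1\colon F\otimes\C\to\mathcal W(F)$, with $(a_0,a_1)\in\C^2\setminus\{0\}$, has a non-zero element $g$ in its kernel. (When the dimensions are equal, take a root of the determinant.) Write $g=\xi_0\cdot x+\xi_1\cdot y+\xi_2\cdot\bar y$. Then $a_0\xi_0=2a_1\xi_2$ and $2a_0\xi_1=-a_1\xi_0$, so
\[
(\xi_0,\xi_1,\xi_2)=(2a_0a_1\xi,\ -a_1^2\xi,\ a_0^2\xi)\qquad\text{for some }\xi\in\C^n\setminus\{0\}.
\]
Since $g$ vanishes on $S$, we get $\xi\cdot Bt=0$ for all $B\in\T$, where $t=a_0^2(1,-i)-a_1^2(1,i)$. This $t$ is a non-zero focal vector, a contradiction. Hence \eqref{expand} holds.

Let $\mathcal Q$ be the set of positive definite quadratic forms of determinant $1$ on $X_n/S$. We minimise $P(Q)=(D(Q/2))^n$ over $\mathcal Q$. Write $Q=\sum\lambda_io_i^2$, where the $o_i$ form an orthonormal basis of $S^\perp$ and $\lambda_1\ge\dots\ge\lambda_{2n-1}$. Then
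\[
P(Q)=n!\sum_{i_1<\dots<i_n}\lambda_{i_1}\cdots\lambda_{i_n}\,[\sd_0o_{i_1}]\wedge\dots\wedge[\sd_0o_{i_n}],
\]
and every term is non-negative. The space $\mathcal W(\operatorname{span}\{o_1,\dots,o_l\})$ is $J$-invariant, so its dimension increases by $0$ or $2$ with each increase of $l$. By \eqref{expand} this dimension exceeds $l$. The indices at which it jumps therefore satisfy $i_1=1$ and $i_j\le2j-2$ for $2\le j\le n$, and the corresponding wedge product is positive. By compactness of the set of orthonormal bases, the sum of the wedge products over all index sets obeying these constraints is bounded below. Since $\prod\lambda_i=1$, it follows that
\[
P(Q)\gtrsim\lambda_1\lambda_2\lambda_4\cdots\lambda_{2n-2}\ge\lambda_1(\lambda_2\lambda_3\cdots\lambda_{2n-1})^{1/2}=\lambda_1^{1/2}.
\]
So $P$ attains a positive minimum, say at $Q=\sum g_i^2$, and $\omega=D(Q/2)$ is positive definite.

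Let $g=\sum c_ig_i$ with $|c|=1$. As $[\sd_0g]^2=0$, there is a number $\nu$ such that $(\omega+s[\sd_0g])^n=(1+s\nu)\omega^n$ for all $s$. For $s$ near $0$, the form $(1+s)^{-1/(2n-1)}(Q+sg^2)$ lies in $\mathcal Q$, so minimality gives $\nu=n/(2n-1)$. Thus $\omega-s[\sd_0g]$ is non-degenerate for $0\le s<2-1/n$. By continuity it is positive definite in this range, which proves \eqref{iso}.
\end{proof}

\begin{proposition}\label{trace}
Let $s\mapsto A(s)$ be a $C^2$ map from a neighbourhood of $0\in\R^m$ to the real $n\times2$ matrices. Suppose that $A(0)=0$ and that its derivative $\dot A$ at $0$ has non-focusing image. Let $\alpha>m-1/n$. Then there is $0<r<1/2$ with the following property. If $\gamma$ is supported in $B(0,r)$ and $\gamma(B(s,\delta))\le\delta^\alpha$ for all $s$ and $\delta$, then
\[
\int-u(A(s)\tau)\dd\gamma(s)\lesssim\|u\|_{L^1(B(0,1))}
\]
for all smooth psh $u\le0$ on $X_n$ and all $\tau\in B(\tau^0,r)$.
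\end{proposition}

\begin{proof}
We have $m\ge n+1$. The functionals $s\mapsto\xi\cdot\dot A(s)t$, with $\xi\in\C^n$ and $t\in\C^2$ non-zero, are themselves non-zero, and they form a projective variety of dimension at most $n$. The annihilator of a generic real $(n+1)$-dimensional subspace of $\R^m$ misses this variety. We may therefore choose coordinates $s=(s',s'')\in\R^{n+1}\times\R^{m-n-1}$ in which $\T=\dot A(\R^{n+1}\times\{0\})$ is non-focusing. In particular $\dim\T=n+1$.

Let $g=(g_1,\dots,g_{2n-1})$ be given by Lemma \ref{position}, and let $L$ be a linear right inverse of $g$. Apply the inverse function theorem to $(s',\nu)\mapsto A(s',s'')\tau+L\nu$, with parameters $(s'',\tau)$ near $(0,\tau^0)$. The $\nu$-component of the inverse is a map $G=G_{s'',\tau}$, defined near $0\in X_n$ and jointly $C^2$ in all variables. It vanishes at the points $A(s',s'')\tau$. At $z=0$, $s''=0$, $\tau=\tau^0$ it has value $0$ and derivative $g$.

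Fix $a\in(1/n,2)$ so close to $1/n$ that
\[
\beta:=\alpha-m+1-a(n-1)>0 .
\]
For $0<\delta<1$ let $\rho=(\delta^2+|G|^2)^{1/2}$ and $\phi=\rho^a$. By \eqref{chain},
\[
D\phi=a\rho^{a-2}\Big(\sum[\sd_0G_i]+\sum G_i\,DG_i-(2-a)\Big[\sum\frac{G_i}\rho\,\sd_0G_i\Big]\Big).
\]
By \eqref{iso} and continuity, there is $r_1\in(0,1)$ such that $D\phi\gtrsim\rho^{a-2}\omega_0$ on $B(0,r_1)$. This holds uniformly in $\delta$ and in $(s'',\tau)$ near $(0,\tau^0)$.

We now use the Chern--Levine--Nirenberg argument. Choose non-negative cut-off functions $\chi_1,\dots,\chi_n$ supported in $B(0,r_1)$, with $\chi_1=1$ on $B(0,r_1/2)$ and $\chi_{j+1}=1$ on the support of $\chi_j$. Put
\[
H_j=\int\chi_j\,Du\wedge(D\phi)^{n-j}\wedge\omega_0^{j-1}.
\]
For $j<n$, use \eqref{parts} to move $D$ from one factor $\phi$ onto $\chi_j$. Since $\phi\,D\chi_j\le C\chi_{j+1}\omega_0$, this gives $H_j\lesssim H_{j+1}$. Also $H_n=(n-1)!\int u\,\Delta\chi_n\lesssim\|u\|$, where $\|u\|=\|u\|_{L^1(B(0,1))}$. Consequently, for any fixed $C$,
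\begin{equation}\label{tube}
\int_{B(0,r_1/2)\cap\{|G|\le C\delta\}}\Delta u\lesssim\delta^{(2-a)(n-1)}\|u\| .
\end{equation}

Take $r$ much smaller than $r_1$, let $\delta\le r$, and write $\Lambda(s,\delta)=\int_{B(A(s)\tau,\delta)}\Delta u$. Fix $s''$. A point $z$ lies in $B(A(s',s'')\tau,C\delta)$ for a set of $s'\in B(0,2r)$ of measure $O(\delta^{n+1})$, and it does so only if $|G(z)|\lesssim\delta$. Hence \eqref{tube} and Fubini's theorem give
\[
\int_{|s|\le2r}\Lambda(s,C\delta)\dd s\lesssim\delta^{n+1+(2-a)(n-1)}\|u\| .
\]
For a suitable $C$, the quantity $\Lambda(s,\delta)$ is at most the average of $\Lambda(\cdot,C\delta)$ over $B(s,\delta)$. The assumption on $\gamma$ then yields
\[
\delta^{2-3n}\int\Lambda(s,\delta)\dd\gamma(s)\lesssim\delta^{2-3n}\,\delta^{\alpha-m}\,\delta^{n+1+(2-a)(n-1)}\|u\|=\delta^\beta\|u\| .
\]
Finally, $\Delta u\ge0$ on $X_n\cong\R^{3n}$, so Green's formula gives
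\[
-u(A(s)\tau)\lesssim_r\|u\|+\sum_{j\ge0}(2^{-j}r)^{2-3n}\Lambda(s,2^{-j}r).
\]
Integrate against $\gamma$ and sum the geometric series.
\end{proof}

\subsection{Completion of the proof}

By compactness we may assume that $\gamma$ is supported in a small neighbourhood of some $V\in M$. By approximation we may assume that $f$ is smooth and non-negative. Choose a $2$-plane $\Pi\subseteq V$ whose complexification has no non-zero focal vector. Use coordinates $(t,t',z)$ on $\Pi\times(V\cap\Pi^\perp)\times V^\perp$.

Near $V$, the members of $M$ are graphs $V_s=\{z=A(s)t+A'(s)t'\}$, where $s\in\R^m$ is a local coordinate and $A$ satisfies the hypotheses of Proposition \ref{trace}. Given $w$ as in Proposition \ref{transfer}, let $u$ be the function it provides. Apply Proposition \ref{trace} to $u(\tau,\cdot)$, average over $\tau\in B(\tau^0,r)$, use H\"older's inequality, and let $\kappa\to0$. The result is
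\[
\int w^*(A(s))\dd\gamma(s)\lesssim\|w\|_{n+2}.
\]
Apply this to the slices $w_{t'}=f(\cdot,t',\cdot)$. Since $\K f(V_s)\lesssim\int_{|t'|\le1}w_{t'}^*(A(s))\dd t'$, we conclude that
\[
\int\K f\dd\gamma\lesssim\int_{|t'|\le1}\|w_{t'}\|_{n+2}\dd t'\lesssim\|f\|_{n+2}.
\]
This proves Theorem \ref{main}. \qed

\section{Proofs of Corollary \ref{positive} and Proposition \ref{sharp}}\label{sec:sharp}

\begin{proof}[Proof of Corollary \ref{positive}]
By translation invariance and countable stability, we may assume that $E$ lies in the open unit ball. Choose open subsets $O_j\supseteq E$ of this ball with $|O_j|\to0$. Each $\mathbf 1_{O_j}$ is an increasing limit of non-negative continuous functions. So $\K\mathbf 1_{O_j}$ is lower semicontinuous, and $\int\K\mathbf 1_{O_j}\dd\gamma\to0$ for every $\gamma$ as in Theorem \ref{main}. The Borel set $\{V\in M:\inf_j\K\mathbf 1_{O_j}(V)>0\}$ is therefore null for every such $\gamma$. By Frostman's lemma it has dimension at most $m-1/(d-k)$, and it contains all the exceptional $V$.
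\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
For (1), consider the spaces $\T$ having a non-zero focal vector in $\C^2\times\{0\}$. They form a Zariski closed set, because the pairs $(\xi,t)$ to be eliminated range over a projective variety. This set is proper, since it omits every space containing the maps \eqref{hankel}, extended by zero columns.

For the other parts we use the following case of Wisewell's theorem \cite{Wis}, due to Sawyer \cite{Saw} when $j=1$. There is a map $\psi\colon\R^j\to\R^j$ such that
\[
\{(t,\,g(s,t)+\psi(s)):s\in\R^j,\ t\in\R^k\}
\]
is null in $\R^{k+j}$ for every $C^1$ map $g\colon\R^j\times\R^k\to\R^j$. Part (2) follows by covering $M$ with countably many charts, adding dummy parameters if necessary.

One direction of (3) is Corollary \ref{positive}. For the other, let $M$ consist of the graphs of $A_0+\T$. Suppose that $\xi\cdot Bt=0$ for all $B\in\T$, where $\xi\in\C^{d-2}$ and $t\in\C^2$ are non-zero. Let $Y\subseteq\C$ be the image of $\R^{d-2}$ under $\pi(z)=\xi\cdot z$, and let $j=\dim_\R Y\ge1$. The two columns of $\pi B$ lie in $Y$ and satisfy a fixed non-trivial complex linear relation, so one determines the other. Thus $\dim\pi\T\le j$, and some null subset of $\R^2\times Y$ contains a translate of the graph of every map in $\pi(A_0+\T)$. Its preimage in $\R^d$ is a null $(d,2,M)$-set.
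\end{proof}

\section{Proof of Theorem \ref{spheres}}\label{sec:spheres}

We arrange that, at a sparse sequence of scales $1/R$, the set $E$ is detected by functions oscillating like $e^{2\pi ilR|x-c|}$ with $l\in\mathbb Z$. Their Fourier transforms are concentrated near spheres, and this produces the exponent $d-1$. The first lemma is a variant of Sawyer's construction \cite{Saw}.

\begin{lemma}\label{perron}
For each $\eta>0$ there are a $1$-periodic function $b\colon\R\to\R^d$ with finite range and $|b|\le1$, and a smooth function $F\ge0$ on $\R/\mathbb Z\times S^{d-1}$, such that for all $a$ and $\omega$
\[
F(a+b(a)\cdot\omega,\omega)=2,\qquad\int_0^1F(v,\omega)\dd v\le\eta .
\]
\end{lemma}

\begin{proof}
Let $\kappa=\eta/8$. Choose a $\kappa$-dense sequence $\omega_1,\dots,\omega_P$ in $S^{d-1}$ with $|\omega_{j+1}-\omega_j|\le\kappa$. Extend it by $\omega_j=\omega_P$ for $P<j\le P'$, where $2^{P-P'}\le\kappa$. For $a\in[0,1)$ with binary digits $a_j$, put
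\[
b(a)=-\sum_{j\le P'}a_j2^{-j}\omega_j .
\]
Given $\omega$, pick $i\le P$ with $|\omega-\omega_i|\le\kappa$. For $i\le j\le P'$ we have $0\le1-\omega_j\cdot\omega\le(j-i+1)\kappa$, and so
\[
0\le a+b(a)\cdot\omega-\sum_{j<i}a_j2^{-j}(1-\omega_j\cdot\omega)\le5\kappa2^{-i}.
\]
Hence the values of $a+b(a)\cdot\omega$ lie in at most $2^P$ intervals of total length at most $3\kappa$. They depend on $\omega$ in a $1$-Lipschitz way. So a sufficiently small uniform neighbourhood of the set $\{(a+b(a)\cdot\omega,\omega)\}$ has all its $\omega$-slices of measure at most $4\kappa$. Take $0\le F\le2$ supported in this neighbourhood and equal to $2$ on the set.
\end{proof}

\begin{lemma}\label{wave}
Let $\psi$ be smooth and supported in a compact set $K\subseteq\R^d\setminus\{0\}$. Let $\mu$ be a finite measure with $|\hat\mu(\xi)|\le C_\mu(1+|\xi|)^{-s/2}$, where $0\le s\le d$. Then, for real $\lambda$ with $|\lambda|\ge1$,
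\[
\Big|\int\psi(x)e^{2\pi i\lambda|x|}\dd\mu(x)\Big|\lesssim_KC_\mu\|\psi\|_{C^{2d}}|\lambda|^{(d-1-s)/2}.
\]
\end{lemma}

\begin{proof}
We may take $\lambda>0$. For $g=\psi e^{2\pi i\lambda|x|}$ we have
\[
(\Delta+4\pi^2\lambda^2)g=\Big(\Delta\psi+2\pi i\lambda\,\frac{2x\cdot\nabla\psi+(d-1)\psi}{|x|}\Big)e^{2\pi i\lambda|x|}.
\]
Iterating $d$ times and applying Plancherel's theorem gives $\|(|\xi|^2-\lambda^2)^d\hat g\|_2\lesssim_K\lambda^d\|\psi\|_{C^{2d}}$. Hence $\|(1+||\xi|-\lambda|)^d\hat g\|_2\lesssim_K\|\psi\|_{C^{2d}}$. The claim follows from Fourier inversion and the Cauchy--Schwarz inequality, since
\[
\int_{\R^d}(1+||\xi|-\lambda|)^{-2d}(1+|\xi|)^{-s}\dd\xi\lesssim\lambda^{d-1-s}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
Write $S(c,r)$ for the sphere with centre $c$ and radius $r$. We construct functions $c_j\colon(0,1]\to\R^d$ with finite range, starting from $c_0=0$. At stage $j\ge1$, let $Z_j$ be the range of $c_{j-1}$, and take $b_j,F_j$ from Lemma \ref{perron} with $\eta=1/(j\,\#Z_j)$. For a large number $R_j$, set
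\[
c_j(r)=c_{j-1}(r)+R_j^{-1}b_j(R_jr)\quad(r\ge1/j),\qquad c_j(r)=0\quad(r<1/j).
\]
Let $\chi_j\colon(0,\infty)\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[1/(2j),2]$. Put
\[
f_j(x)=\sum_{c\in Z_j}\chi_j(|x-c|)\,F_j\Big(R_j|x-c|,\frac{x-c}{|x-c|}\Big).
\]
Suppose that $r\ge1/j$ and $x\in S(c_j(r),r)$. With $c=c_{j-1}(r)$ and $\omega=(x-c)/|x-c|$, Taylor's theorem gives
\[
R_j|x-c|=R_jr+b_j(R_jr)\cdot\omega+O(j/R_j).
\]
So if $R_j$ is large, then $f_j\ge3/2$ on all these spheres. By uniform continuity, $f_j\ge1$ on their closed $\rho_j$-neighbourhood for some $\rho_j\in(0,1/j)$.

Now expand $F_j$ in a Fourier series in its first variable. Let $\mu$ be a probability measure as in Lemma \ref{wave}, with $d-1<s\le d$. The constant terms contribute at most $1/j$ to $\int f_j\dd\mu$. Applying Lemma \ref{wave} to translates of $\mu$ for the other terms, we get
\begin{equation}\label{test}
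\int f_j\dd\mu\le1/j+C_jC_\mu R_j^{(d-1-s)/2},
\end{equation}
where $C_j\ge1$ does not depend on $R_j$, $s$ or $\mu$. We require in addition that $R_j\ge(jC_j)^j$ and that $R_j\ge2^j/\rho_i$ for all $i<j$.

The $c_j$ converge uniformly to a bounded function $c$ with $|c-c_j|\le\rho_j$. Let $E$ be the closure of $\bigcup_{0<r\le1}S(c(r),r)$. Then, for every $j$,
\[
E\subseteq\{f_j\ge1\}\cup\{|x|\le2/j\}.
\]
Suppose that $E$ supports a measure $\mu$ as above. The right-hand side of \eqref{test} tends to $0$, so $\mu(\{|x|\le2/j\})\to1$. Then $\mu$ is a point mass, which contradicts the decay of $\hat\mu$. Hence $\dimf E\le d-1$. The reverse inequality holds because $E$ contains a sphere.
\end{proof}

\section{Further work and some questions}

For hyperplanes, the bound on the exceptional set in Corollary \ref{positive} is $m-1$. In higher codimension we do not know whether our bound is sharp.

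\begin{ques}
Can $m-\frac1{d-k}$ be replaced by $m-1$ in Corollary \ref{positive}?
\end{ques}

When $m=d-k+1$ this would be optimal, by Proposition \ref{sharp}(2). It would say that every subset of $M$ of Hausdorff dimension greater than $d-k$ forces positive measure.

Non-focusing is a first order condition, and we have proved it necessary only for flat families of $2$-planes. For a curved family which fails the condition everywhere, the curvature may still prevent compression. Our argument gives no information in that case.

\begin{ques}
Which real analytic submanifolds $M\subseteq G(d,k)$ with no non-focusing point admit a null $(d,k,M)$-set?
\end{ques}

\end{document}
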